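\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\Dw}{\scD^{\mathrm{wt}}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
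\DeclareMathOperator{\supp}{supp}

\title{Stability Conditions on $A_n$-Singularities\\ via the Cyclic Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii, Ueda, and Uehara proved that the spaces of locally finite stability
conditions attached to the minimal resolution of an $A_n$-singularity are
connected and simply connected. We give a short algebraic proof. After one
coordinate of the plane is given a weight, the affine braid group and the
weight shift act simply transitively on a lattice of thick subcategories.
Transitivity gives connectedness, and freeness gives simple connectedness.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Bridgeland \cite{Br1} associates with a triangulated category $\scK$ a complex
manifold $\Stab\scK$ of locally finite stability conditions, on which the
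autoequivalences of $\scK$ act. For a $K3$ surface, he conjectured that a
distinguished component of this manifold is simply connected and invariant
under all autoequivalences \cite{Br2}; see \cite{FLL,Ou} for recent progress.
Resolutions of Kleinian singularities provide local models for the conjecture.

Fix $n\ge1$, and let
$$
 f:X\to\Spec\bC[u,v,z]/(uv+z^{n+1})
$$
be the minimal resolution. Write $\scD$ for the bounded derived category of
coherent sheaves on $X$ with support in $f^{-1}(0)$, and $\scC\subset\scD$ for
the kernel of $\mathbb{R}f_*$. Our purpose is to reprove the following result.

\begin{theorem}[Ishii, Ueda, and Uehara \cite{IUU}]\label{th:main}
Each of $\Stab\scC$ and $\Stab\scD$ is connected and simply connected.
\end{theorem}

The simple connectedness of the distinguished component of $\Stab\scC$ is due to
Thomas \cite{Th}, and Okada \cite{Ok} also proved that $\Stab\scD$ is connected
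for $n=1$. The proof in \cite{IUU} rests on the analysis of spherical objects by
Ishii and Uehara \cite{IU}, on homological mirror symmetry, on the Floer
cohomology computations of Khovanov and Seidel \cite{KS} in characteristic two,
and on a deformation argument to change the characteristic.

The statements about $\scC$ now have algebraic proofs in all Dynkin types, by
Brav and Thomas \cite{BT}, Adachi, Mizuno, and Yang \cite{AMY}, Bapat,
Deopurkar, and Licata \cite{BDL}, and Hara and Wemyss \cite{HW}. These use the
finiteness of the root system. In the affine case, faithfulness of categorical
braid group actions has been proved by means of curves and their intersection
numbers by Gadbled, Thiel, and Wagner \cite{GTW}; see also \cite{Wa}. For the
connectedness of $\Stab\scD$ with $n$ arbitrary, we know of no proof other than
the original one.

Our proof treats all the assertions by one lemma on partially ordered sets
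(Lemma \ref{lem:join}). It says that a group action is simply transitive if it
behaves well on a single interval. For $\scC$, we apply it to $t$-structures,
and the interval is the symmetric group. For $\scD$, the corresponding interval
is infinite, so we use a different order. We regard objects of $\scD$ as
complexes of $\bC[x,y]$-modules, give $x$ a weight, and truncate by weight
instead of by cohomological degree. The interval then consists of the thick
subcategories of the derived category of nilpotent representations of a cyclic
quiver, and these can be handled by hand. Apart from the McKay correspondence
and standard facts on twist functors and root systems, we use only Bridgeland's
deformation and covering theorems, which are also the starting point of
\cite{IUU}.

Several of the ideas are borrowed. Lemma \ref{lem:join} is a form of the normal
form argument of Garside and Deligne \cite{Ga,De}, which was applied to twist
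functors in \cite{BT}. Licata and Queffelec \cite{LQ} showed in Dynkin type that
the grading given by an orientation reflects the dual braid monoid of Bessis
\cite{Be}; our weight is the analogous grading for the cyclic orientation. The
thick subcategories for a cyclic quiver are known to correspond to non-crossing
partitions of type $B$ \cite{Di,Kr}, which fits the description of the Artin
group of type $B$ as an extension of $\bZ$ by the affine braid group \cite{KP}.
The principle that rigid objects can be graded is used, for example, by Seidel
\cite{Se}. We prove everything we need from these sources. What we add is
Theorem \ref{th:weighted} and the deduction of Theorem \ref{th:main} from it.

Notation, the quoted theorems, and Lemma \ref{lem:join} occupy
\S\ref{sec:gen}. The category $\scC$ is treated in \S\ref{sec:C}. Weights are
introduced in \S\ref{sec:wt}, where Theorem \ref{th:weighted} is proved. From it
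we deduce the connectedness of $\Stab\scD$ in \S\ref{sec:D} and the simple
connectedness in \S\ref{sec:sc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities}\label{sec:gen}

Subcategories are full and closed under isomorphisms. A \emph{thick} subcategory
is a triangulated subcategory closed under direct summands. We write $\Hom^*$
for $\bigoplus_k\Hom^k$, and $V^\perp$ for the subcategory of objects $E$ with
$\Hom^*(V,E)=0$. Put $N=n+1$ and $I=\bZ/N\bZ$.

\subsection{The McKay correspondence and twist functors}

By a \emph{module} we mean an $I$-graded $\bC[x,y]$-module, where $\deg x=1$ and
$\deg y=-1$. The part of degree $j$ of a module or a complex $E$ is denoted by
$E|_j$. Let $\scA$ be the category of finite-dimensional modules on which $x$
and $y$ are nilpotent. Its simple objects are the one-dimensional modules $S_i$
of degree $i\in I$.

The McKay correspondence (\cite{KV}, \cite[\S1.1]{Br3}) identifies $\scD$ with
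the subcategory of the derived category of modules whose objects have total
cohomology in $\scA$. It identifies $\scC$ with the triangulated subcategory
generated by $S_1,\dots,S_n$. We call $\scA$ and $\scA\cap\scC$ the
\emph{standard hearts}. Both categories have Serre functor $[2]$. Each $S_i$ is
\emph{spherical}, that is, $\Hom^*(S_i,S_i)=\bC\oplus\bC[-2]$. The Euler form
$\chi$ makes $K(\scC)$ and $K(\scD)$ the root lattices of types $A_n$ and
$A_n^{(1)}$, with simple roots $[S_i]$. The radical of $K(\scD)$ is generated by
$\delta=\sum_i[S_i]$.

The twist functor $T_i$ of Seidel and Thomas \cite{ST} is the autoequivalence
$$
 T_iE=\Cone\bigl(\Hom^*(S_i,E)\otimes S_i\to E\bigr).
$$
It acts on the Grothendieck group by the reflection in $[S_i]$. The affine braid
group $\Bh$ has generators $\sigma_i$ for $i\in I$. For $n\ge2$, its relations
are $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ if $j=i\pm1$, and
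$\sigma_i\sigma_j=\sigma_j\sigma_i$ otherwise. For $n=1$, it is free. The braid
group $B$ is defined by $\sigma_1,\dots,\sigma_n$ and the relations among them.
Through $\sigma_i\mapsto T_i$, the groups $B$ and $\Bh$ act on the isomorphism
classes of objects of $\scC$ and $\scD$, and hence on subcategories and on
stability conditions.

\subsection{Stability conditions}

We refer to \cite{Br1} for the definition of a locally finite stability
condition $\sigma=(Z,\scP)$. Its \emph{heart} $\scP((0,1])$ is the heart of a
bounded $t$-structure. The group $\bC$ acts continuously on $\Stab\scK$, with
$1$ acting as the shift $[1]$. In particular, the shift preserves each
component. Let $\scK$ be $\scC$ or $\scD$.

\begin{theorem}[{\cite[Theorem 1.2 and \S6]{Br1}}]\label{th:deform}
The central charge maps a neighborhood of $\sigma=(Z,\scP)\in\Stab\scK$
homeomorphically onto a neighborhood of $Z$ in the space of homomorphisms
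$Z':K(\scK)\to\bC$ such that $|Z'(E)|/|Z(E)|$ is bounded on $\sigma$-semistable
objects $E$.
\end{theorem}

By local finiteness, it is enough to check the bound on stable objects.

\begin{theorem}[{\cite[\S\S1.2, 1.3, and 3.1]{Br3}}]\label{th:cover}
The stability conditions with the standard heart lie in a single component
$\Stab_0\scK$. This component is a regular covering of a space with fundamental
group $B$ if $\scK=\scC$, and $\Bh\times\bZ$ if $\scK=\scD$. The generator
$\sigma_i$ acts on it as $T_i$, and the generator of $\bZ$ as $[2]$.
\end{theorem}

The base is the space of regular orbits of the finite or affine Weyl group. The
first assertion is stated in \cite{Br3} for the case where no $Z(S_i)$ is real,
which can be arranged by a small rotation.

\subsection{Join lemma}

Let $L$ be a partially ordered set in which any two elements have a least upper
bound, denoted by $\vee$. Let $s$ be an automorphism of $L$ and $U$ an element
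of $L$. Assume that each $V\in L$ satisfies
\begin{equation}\label{eq:bounded}
 V\le sV,\qquad\text{and}\qquad s^{-k}U\le V\le s^kU\quad\text{for }k\gg0.
\end{equation}
Put $[U,sU]=\{V\in L\mid U\le V\le sU\}$.

\begin{lemma}\label{lem:join}
Let a group $\Gamma$ act on $L$ by automorphisms commuting with $s$. Assume that
$\Gamma$ is generated by a subset $\Sigma$ such that
\begin{itemize}
\item[\rm(a)] the map $g\mapsto gU$ is a bijection from $\Sigma$ to $[U,sU]$;
\item[\rm(b)] if $g,h\in\Sigma$ and $gU\le hU$, then $g^{-1}h\in\Sigma$.
\end{itemize}
Then $\Gamma$ acts simply transitively on $L$.
\end{lemma}

\begin{proof}
Write $V\to V'$ if $V\le V'\le sV$, and $g\to h$ if $g^{-1}h\in\Sigma$. By (a),
$g\to h$ implies $gU\to hU$, and each arrow $gU\to V'$ has a unique \emph{lift}
$g\to h$ with $hU=V'$. By (b), we have $1\in\Sigma$ and
\begin{equation}\label{eq:triangle}
 g\to h,\quad g\to h',\quad hU\le h'U\qquad\Longrightarrow\qquad h\to h'.
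\end{equation}
For $V\in L$, put $V_k=V\vee s^kU$. Then $V_k\to V_{k+1}$ for all $k$. Moreover,
$V_k=V$ for $k\ll0$, and $V_k=s^kU$ for $k\gg0$.

The orbit $\Gamma U$ contains $sU$, so it is invariant under $s^{\pm1}$. If it
contains $V_{k+1}$, then it contains $V_k$, because $V_{k+1}\to sV_k$. By
descending induction it contains $V$. Thus the action is transitive.

For $g\in\Gamma$, lift the chain $(gU)_k$ to the unique chain
$\cdots\to g_k\to g_{k+1}\to\cdots$ with $g_k=g$ for $k\ll0$. We claim that
$g\to h$ implies $g_k\to h_k$ for all $k$. This is clear for $k\ll0$, so assume
it for some $k$. Since
$$
 g_kU\le h_{k+1}U=hU\vee s^{k+1}U\le sgU\vee s^{k+1}U=sg_kU,
$$
there is an arrow $g_k\to h'$ with $h'U=h_{k+1}U$. By \eqref{eq:triangle}, we
have $h_k\to h'$ and $g_{k+1}\to h'$. The first of these gives $h'=h_{k+1}$, and
the second then proves the claim.

For $k\gg0$ we have $g_kU=s^kU=h_kU$, so $g_k\to h_k$ means $g_k=h_k$. As
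$\Sigma$ generates $\Gamma$, each $g\in\Gamma$ therefore satisfies $g_k=1_k$ for
$k\gg0$. If $gU=U$, then $g$ fixes every $U_k$, and the uniqueness of lifts
gives $g_k=g\,1_k$ for all $k$. Hence $g=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connectedness of $\Stab\scC$}\label{sec:C}

The next proposition is known (see \cite{BT,AMY,HW}). We derive it from
Lemma \ref{lem:join}.

\begin{proposition}\label{prop:finite}
The group $B$ acts simply transitively on the hearts of bounded $t$-structures
on $\scC$.
\end{proposition}

\begin{proof}
Put $U=\scC^{\le0}$ for the standard $t$-structure, and $s=[-1]$. Let $L$ be the
set of extension-closed subcategories of $\scC$ satisfying \eqref{eq:bounded},
ordered by inclusion. The aisle of a bounded $t$-structure belongs to $L$: for
$k\gg0$, it contains all $S_i[k]$ and has no non-zero morphism to any $S_i[-k]$.
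So it suffices to show that $B$ acts simply transitively on $L$.

We have $T_iS_i=S_i[-1]$. For $j\ne i$, the object $T_iS_j$ is either $S_j$ or
an extension of $S_i$ by $S_j$. Hence $\sigma_iU$ is the extension closure of
$U$ and $S_i[-1]$, and $U\subset\sigma_iU\subset sU$. In particular, $B$ acts on
$L$. Let $\Sigma$ be the set of positive braids
$g=\sigma_{i_1}\cdots\sigma_{i_l}$, $l\ge0$, such that $gU\subset sU$. It
contains the generators.

Any such word is reduced in the Weyl group. Indeed, for an initial segment
$h\sigma_i$, we have $U\subset hU\subset h\sigma_iU\subset sU$. The first
inclusion gives $hS_i\in\scC^{\ge0}$, and the last gives $hS_i\in\scC^{\le0}$.
Thus $h[S_i]$ is a positive root, and multiplication by $\sigma_i$ increases the
length of the image of $h$.

If $g,h\in\Sigma$ and $gU=hU$, then $h^{-1}g$ preserves the standard heart, and
so preserves the positive roots. Thus $g$ and $h$ are reduced words for the same
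element of the Weyl group, and $g=h$ by Matsumoto's theorem.

Next, let $V\in[U,sU]$, and take a longest $g\in\Sigma$ with $gU\subset V$. Then
$V'=g^{-1}V$ lies in $[U,sU]$. Suppose that there is an object $E\in V'$ outside
$U$. A simple quotient $S_i$ of $H^1(E)$ gives a morphism $E\to S_i[-1]$ whose
cone is in $U$. Hence $S_i[-1]\in V'$ and $g\sigma_iU\subset V$, contrary to the
choice of $g$. So $V=gU$, and condition (a) of Lemma \ref{lem:join} holds.

Finally, let $g,h\in\Sigma$ with $gU\subset hU$. Then $g^{-1}hU\in[U,sU]$, so
$hU=gg'U$ for some $g'\in\Sigma$. The positive braid $gg'$ lies in $\Sigma$, and
equals $h$ by (a). This is condition (b).
\end{proof}

\begin{corollary}\label{cor:C}
$\Stab\scC$ is connected.
\end{corollary}

\begin{proof}
Any stability condition is carried by an element of $B$ to one with the standard
heart, and $B$ preserves $\Stab_0\scC$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
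\section{The affine braid group and weights}\label{sec:wt}

This section contains the affine counterpart of Proposition \ref{prop:finite}.
The argument has three parts:
\begin{enumerate}
\item We add a weight grading to $\scD$ and let $U$ consist of the objects of
negative weight. Elements of $[U,sU]$ are then determined by thick
subcategories $W$ of the weight zero part.
\item Either $W$ or its orthogonal misses a vertex of the cyclic quiver.
\item It follows that conditions (a) and (b) can be checked with twists that
omit one vertex, where Proposition \ref{prop:finite} is available.
\end{enumerate}

\subsection{The weighted category}

A \emph{weighted module} is a module with a further $\bZ$-grading, called the
weight, in which $x$ has weight $-1$ and $y$ has weight $0$. Let $\Dw$ be the
subcategory of the derived category of weighted modules whose objects have total
cohomology in $\scA$. Let $E\sh{m}$ be $E$ with all weights raised by $m$, and
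let $\ul E\in\scD$ be $E$ with the weights forgotten. We place $S_i$ in weight
$0$.

For finite-dimensional weighted modules $M$ and $M'$, the Koszul resolution
shows that $\Hom^*(M,M')$ is the cohomology of a complex
\begin{equation}\label{eq:koszul}
 \Lin_{0,0}\longrightarrow\Lin_{1,-1}\oplus\Lin_{-1,0}\longrightarrow\Lin_{0,-1}.
\end{equation}
Here $\Lin_{i,m}$ is the space of linear maps $M\to M'$ of degree $i$ and weight
$m$, and the differentials are given by commutators with $x$ and $y$. For
$E,F\in\Dw$, we have
\begin{equation}\label{eq:serre}
\begin{gathered}
 \Hom^k(\ul E,\ul F)=\bigoplus_{m\in\bZ}\Hom^k(E\sh m,F),\\
 \Hom^k(E\sh m,F)^\vee\cong\Hom^{2-k}(F\sh{1-m},E).
\end{gathered}
\end{equation}
The second formula is graded Serre duality. Morphisms in the $m$th summand will
be said to have \emph{level} $m$.

If $\ul E$ is spherical, put
\begin{equation}\label{eq:twist}
 T_EF=\Cone\Bigl(\bigoplus_m\Hom^*(E\sh m,F)\otimes E\sh m\to F\Bigr).
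\end{equation}
This is the construction of \cite{ST} with the weights recorded. It commutes
with $\sh1$, and $T_EE\cong E\sh1[-1]$. It is an equivalence, since the
adjunction morphisms between it and the dual twist become isomorphisms in
$\scD$.

On objects, $\Phi T_E\Phi^{-1}\cong T_{\Phi E}$ for any autoequivalence $\Phi$
commuting with $\sh1$. Moreover, $T_iT_jS_i\cong S_j$ if $n\ge2$ and $j=i\pm1$,
while $T_iS_j\cong S_j$ if $j\ne i,i\pm1$. These two isomorphisms hold in
$\scD$, and hence in $\Dw$ up to a weight shift, which does not affect the
twist. So the functors $T_i=T_{S_i}$ satisfy the braid relations on objects, and
$\Bh$ acts on the isomorphism classes in $\Dw$.

From now on, $s=\sh1$, and $U\subset\Dw$ is the thick subcategory of objects
whose cohomology has only negative weights. Let $L$ be the set of thick
subcategories of $\Dw$ satisfying \eqref{eq:bounded}, ordered by inclusion. The
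join of two of them is the thick subcategory they generate.

\begin{theorem}\label{th:weighted}
The group $\Bh\times s^{\bZ}$ acts simply transitively on $L$.
\end{theorem}

The proof takes up the rest of this section.

\subsection{The weight zero part}

The elements of negative weight form a submodule, so each object $E$ lies in a
triangle $E_{<0}\to E\to E_{\ge0}$. By \eqref{eq:koszul}, it follows that
$U^\perp$ consists of the objects whose cohomology has only non-negative
weights. Hence
$$
 \scT=sU\cap U^\perp
$$
consists of the objects with cohomology of weight zero. Any $V\in[U,sU]$ is
generated by $U$ and $V\cap\scT$.

A module in $\scT$ has $x=0$, so it is a nilpotent representation of the cyclic
quiver whose arrows are given by $y$. For such modules, \eqref{eq:koszul}
computes $\Ext$ of $I$-graded $\bC[y]$-modules. In particular $\Ext^2$ vanishes.
By the Jordan normal form, each object of $\scT$ is thus a direct sum of shifts
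of the modules
$$
 M(p,q)=\bC v_{p+1}\oplus\dots\oplus\bC v_q,\qquad
 \deg v_j=j,\quad yv_j=v_{j-1},\quad v_p=0.
$$
Here $p\le q$ are integers, and $M(p+N,q+N)=M(p,q)$. The free resolution of
$M(p,q)$ over $\bC[y]$ shows that $\Hom^*(M(p,q),M')$ is the cohomology of
\begin{equation}\label{eq:tube}
 y^{q-p}:M'|_q\longrightarrow M'|_p
\end{equation}
for any module $M'$ in $\scT$.

\begin{lemma}\label{lem:cycle}
Let $E_i$, $i\in I$, be indecomposable objects of $\scT$ such that
$\Hom^1(E_i,E_{i-1})\ne0$ for all $i$. Then there is an integer $l$ with
$\ul E_i\in\scA[l]$ for all $i$.
\end{lemma}

\begin{proof}
Write $E_i=M_i[l_i]$ with $M_i$ a module. Then
$\Ext^{1+l_{i-1}-l_i}(M_i,M_{i-1})\ne0$, so $l_{i-1}\le l_i$. Since $I$ is
cyclic, the $l_i$ are all equal.
\end{proof}

For a thick subcategory $W\subset\scT$, put $W^\circ=W^\perp\cap\scT$. Let
$\supp W$ be the set of $j\in I$ such that $M|_j\ne0$ for some module $M\in W$.
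We call $W$ \emph{small} if $\supp W\ne I$. Parts (i) and (iii) of the next
lemma belong to the known structure theory of $\scT$ \cite{Di,Kr,El}.

\begin{lemma}\label{lem:tube}
Let $W\subset W'$ be thick subcategories of $\scT$.
\begin{enumerate}
\item Exactly one of $W$ and $W^\circ$ is small.
\item If $W$ and $(W')^\circ$ are small, then
$\supp W\cup\supp(W')^\circ\ne I$.
\item If $W\ne W'$, then $W'\cap W^\circ\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Intervals are taken in $\bZ$. Call $[p,q]$ a \emph{$W$-interval}, of length
$q-p$, if $M(p,q)\in W$. The exact sequences
$0\to M(p,q)\to M(p,r)\to M(q,r)\to0$ show that being the endpoints of a
$W$-interval is an equivalence relation on $\bZ$. It is invariant under
translation by $N$, and we call its classes \emph{$W$-classes}. We use two
rules, valid for every thick $W\subset\scT$:
\begin{itemize}
\item[(R1)] If two $W$-intervals meet, their union is a $W$-interval.
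\item[(R2)] $[p,q]$ is a $W^\circ$-interval if and only if $(p,q]$ is a union of
$W$-classes.
\end{itemize}
The first follows from the exact sequence
$$
 0\to M(p,q)\to M(p,q')\oplus M(p',q)\to M(p',q')\to0
$$
for $p\le p'\le q\le q'$. For the second, note that \eqref{eq:tube} is bijective
for $M'=M(p',q')$ exactly when, for each $k$, the interval $(p',q']$ contains
both or neither of $p+kN$ and $q+kN$.

(ii) We assume only that the $W$-intervals and the $(W')^\circ$-intervals have
bounded length. Let $[p,q]$ be a longest interval among both kinds. Recall that
$(W')^\circ\subset W^\circ$.

If $[p,q]$ is a $W$-interval, then $p$ lies in neither support. Otherwise, some
interval $[p',q']$ of one of the two kinds has $p'<p\le q'$. If it is a
$W$-interval, then (R1) produces an interval longer than $[p,q]$. If it is a
$(W')^\circ$-interval, then $q\le q'$ by (R2), so it is itself longer.

If $[p,q]$ is a $(W')^\circ$-interval, then $q+1$ lies in neither support.
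Otherwise, some interval $[p',q']$ of one of the two kinds has $p'\le q<q'$. If
it is a $(W')^\circ$-interval, then (R1) produces a longer interval. If it is a
$W$-interval, then $p'\le p$ by (R2), so it is itself longer.

(i) If $j\notin\supp W$, then $M(j-1,j-1+N)\in W^\circ$ by (R2), so $W^\circ$ is
not small. Conversely, suppose that neither $W$ nor $W^\circ$ is small. The
argument for (ii), applied to the pairs $W\subset\scT$ and $0\subset W$, shows
that both have unbounded lengths. Take a $W$-interval $[p,q]$ and a
$W^\circ$-interval $[p',q']$, each of length at least $N$. After a translation,
$q-N\le p'<q$. Then $(p',q']$ contains $q$ but not $p$, contrary to (R2).

(iii) An infinite $W$-class contains two integers congruent modulo $N$. It is
therefore invariant under a non-zero translation, and unbounded in both
directions. Two such classes would interlace, so by (R1) there is at most one.
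The same applies to $W'$.

Choose a $W'$-class $K'$ that contains more than one $W$-class. By the above, it
contains a finite $W$-class $K$ such that $a=\min K$ is not the least element of
$K'$. Let $p$ be the predecessor of $a$ in $K'$, and put $q=\max K$. Then
$0\ne M(p,q)\in W'$.

Suppose that a $W$-interval has one endpoint $r$ in $(p,q]$ and the other
endpoint $r'$ outside. If $r\ge a$, then its union with $[a,q]$ shows that
$r'\in K$, which is impossible. If $r<a$, then its union with the $W'$-interval
$[p,q]$ shows that $r'$, and hence $r$, lies in $K'$. This contradicts the
choice of $p$. So $M(p,q)\in W^\circ$ by (R2).
\end{proof}

\subsection{Twisting lemma}

For $J\subsetneq I$, let $B_J\subset\Bh$ be the subgroup generated by the
$\sigma_i$ with $i\in J$. It is immediate from \eqref{eq:twist} that
\begin{equation}\label{eq:vertex}
 H^*(bE)|_j\cong H^*(E)|_j\qquad\text{for }b\in B_J\text{ and }j\notin J,
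\end{equation}
compatibly with weights and cohomological degrees.

\begin{lemma}\label{lem:twisting}
Let $V\subset V'$ be elements of $[U,sU]$, and put $W=V\cap\scT$ and
$W'=V'\cap\scT$. If $\supp(W'\cap W^\circ)\subset J\subsetneq I$, then
$V'\in B_JV$.
\end{lemma}

\begin{proof}
Being small, $W'\cap W^\circ$ contains only finitely many indecomposable
modules, and we use induction on their number. If there are none, then $V=V'$ by
Lemma \ref{lem:tube}(iii). Otherwise, let $E=M(p,q)$ be one of them, so that
$0<q-p<N$.

For $p+1<r\le q$, formulas \eqref{eq:serre} and \eqref{eq:tube} show that
$\bigoplus_m\Hom^*(S_r\sh m,M(p,r-1))$ is spanned by the class of the extension
$M(p,r)$. Hence $E\cong T_q\cdots T_{p+2}S_{p+1}$, and $T_E$ acts as an element
of $B_J$.

We claim that
\begin{equation}\label{eq:adjoin}
 T_EV\text{ is the thick subcategory generated by }V\text{ and }E.
\end{equation}
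We have $E\in V^\perp$, since $V$ is generated by $U$ and $W$. For $F\in V$ and
$m\ge1$, the space $\Hom^*(E\sh m,F)$ is dual to $\Hom^*(F\sh{1-m},E)=0$. So
only the $E\sh m$ with $m\le0$ occur in the triangle \eqref{eq:twist} relating
$F$ and $T_EF$. These objects lie in both of the subcategories in
\eqref{eq:adjoin}, because $E\sh{m-1}\in U$ and
$T_E(E\sh{m-1})\cong E\sh m[-1]$. The claim follows.

Thus $V\subset T_EV\subset V'$. Replacing $V$ by $T_EV$ shrinks
$W'\cap W^\circ$ and removes $E$ from it, so the induction hypothesis applies.
\end{proof}

\subsection{The proof of Theorem \ref{th:weighted}}

Taking $V=U$ and $E=S_i$ in \eqref{eq:adjoin}, we see that
$\sigma_iU\in[U,sU]$. Hence $\Bh\times s^\bZ$ acts on $L$.

Let $V\in[U,sU]$ and $W=V\cap\scT$. Using Lemma \ref{lem:tube}(i), define
$$
 (J(V),\epsilon(V))=
 \begin{cases}
  (\supp W,\,0)&\text{if $W$ is small},\\
  (\supp W^\circ,\,1)&\text{if $W^\circ$ is small}.
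 \end{cases}
$$
Lemma \ref{lem:twisting}, applied to $U\subset V$ or to $V\subset sU$, provides
an element
$$
 g_V\in B_{J(V)}\,s^{\epsilon(V)}\qquad\text{with}\qquad g_VU=V.
$$
Let $\Sigma$ be the set of these elements. Condition (a) of
Lemma \ref{lem:join} holds by construction, and we check the rest in three
steps.

\begin{step}\label{step:free}
If $J\subsetneq I$, $b\in B_J$, and $bU=U$, then $b=1$.
\end{step}

By cyclic symmetry, we may assume that $0\notin J$, so that $b$ is the image of
an element of $B$. Since $b$ preserves $\scT=sU\cap U^\perp$,
Lemma \ref{lem:cycle} applies to the objects $bS_i$ and gives
$b\scA\subset\scA[l]$. Applying \eqref{eq:vertex} to $E=S_0$ and $j=0$, we get
$l=0$. Nested hearts of bounded $t$-structures are equal, so $b$ preserves
$\scA\cap\scC$. Hence $b=1$ by Proposition \ref{prop:finite}.

\begin{step}\label{step:unique}
If $J\subsetneq I$, $g\in B_J\times s^\bZ$, and $V=gU$ lies in $[U,sU]$, then
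$g=g_V$.
\end{step}

Write $g=bs^k$, and let $j$ be any vertex outside $J$. By \eqref{eq:vertex}, the
weights occurring in $H^*(E)|_j$ for $E\in V$ are exactly those less than $k$.
For $E\in V^\perp=gU^\perp$, they are all at least $k$. It follows that $k$ is
$0$ or $1$, that $\supp W\subset J$ if $k=0$, and that $\supp W^\circ\subset J$
if $k=1$. In both cases, $k=\epsilon(V)$ and $J(V)\subset J$. So $g^{-1}g_V$
lies in $B_J$ and fixes $U$, and Step \ref{step:free} applies.

\begin{step}
The set $\Sigma$ generates $\Bh\times s^\bZ$ and satisfies condition {\rm(b)}.
\end{step}

By Step \ref{step:unique}, $\Sigma$ contains $s$ and every $\sigma_i$. Let
$V\subset V'$ be elements of $[U,sU]$ with weight zero parts $W\subset W'$, and
put $J=J(V)\cup J(V')$. We claim that $J\ne I$. If $W'$ is small, then
$J=J(V')$. If $W^\circ$ is small, then $J=J(V)$. In the remaining case, $W$ and
$(W')^\circ$ are small, and the claim is Lemma \ref{lem:tube}(ii).

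The element $g=g_V^{-1}g_{V'}$ lies in $B_J\times s^\bZ$, and $gU\in[U,sU]$
because $V\subset V'\subset sV$. By Step \ref{step:unique}, $g\in\Sigma$.

Theorem \ref{th:weighted} now follows from Lemma \ref{lem:join}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connectedness of $\Stab\scD$}\label{sec:D}

We pass from an arbitrary component to an element of $L$ as follows:
\begin{enumerate}
\item After a perturbation, the heart has finite length, and its simple objects
form a cycle of spherical objects.
\item These objects lift to $\Dw$ with no morphisms of negative level.
\item Their negative weight shifts define an element of $L$, and a braid
carrying it to $U$ carries the heart to a shift of $\scA$.
\end{enumerate}

\subsection{Perturbation lemma}

The first paragraph of the next proof reproduces an argument of
\cite[\S4.2]{IUU}.

\begin{lemma}\label{lem:perturb}
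Each component of $\Stab\scD$ contains a stability condition whose heart has
finite length, with simple objects $G_i$, $i\in I$, such that
$\dim\Hom^k(G_i,G_j)=\dim\Hom^k(S_i,S_j)$ for all $i$, $j$, and $k$.
\end{lemma}

\begin{proof}
Let $(Z,\scP)$ be a point of the component. We first show that every $Z'$
satisfies the bound in Theorem \ref{th:deform}. A stable object $E$ has
$\chi(E,E)\le2$ by Serre duality, so the classes of stable objects lie in
finitely many cosets of $\bZ\delta$. If $Z(\delta)\ne0$, then $Z'/Z$ tends to
$Z'(\delta)/Z(\delta)$ along each coset, and the bound holds. Suppose that
$Z(\delta)=0$. Then no stable class lies in $\bZ\delta$. Two stable objects of
the heart in the same coset have the same phase and Euler pairing $2$. There is
thus a non-zero morphism between them in some direction, and they are
isomorphic. So there are only finitely many stable objects up to shift, and the
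bound holds again.

We may therefore perturb $Z$ freely. Arrange first that
$\operatorname{Im}Z(\delta)\ne0$. Near such a point, only finitely many of the
hyperplanes $\operatorname{Im}Z(\alpha)=0$ occur, where $\alpha\ne0$ and
$\chi(\alpha,\alpha)\le2$. Choose $\operatorname{Im}Z$ rational and off these
hyperplanes. Then no stable object has phase $1$. On the non-zero objects of the
heart, $\operatorname{Im}Z$ takes positive values in a discrete subgroup of
$\mathbb R$, so the heart has finite length.

The classes of its simple objects form a basis of $K(\scD)$. By Serre duality,
$\Hom^*$ between distinct simple objects is concentrated in degree $1$. So the
Gram matrix of $\chi$ in this basis has non-positive entries off the diagonal,
and entries $0$ or $2$ on it. The matrix is indecomposable. Otherwise $\scD$
would be a non-trivial orthogonal direct sum, whereas it is generated by the
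indecomposable objects $S_i$, which are linked by non-zero extensions. Since
$\chi$ is positive semi-definite, a zero on the diagonal would give a zero row,
so there is none. Thus the simple objects are spherical, and the matrix is a
symmetric Cartan matrix of affine type. Its type is $A_n^{(1)}$, because
$K(\scD)/\bZ\delta$ is the root lattice of type $A_n$.
\end{proof}

\subsection{Lifting to the weighted category}

\begin{lemma}\label{lem:lift}
If $G\in\scD$ and $\Hom^1(G,G)=0$, then $G\cong\ul E$ for some $E\in\Dw$.
\end{lemma}

\begin{proof}
The injective hull of $S_i$ is a degree shift of the module
$\bC[x^{-1},y^{-1}]$ of inverse polynomials. Represent $G$ by a bounded complex
$(Q,d)$ of finite direct sums of these modules. Each term carries a weight
grading, although $d$ need not respect it. Let $\partial$ be the operator
multiplying by $m$ in weight $m$, so that $[\partial,x]=-x$ and
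$[\partial,y]=0$.

The operator $[\partial,d]$ commutes with $x$ and $y$ and anticommutes with $d$.
It thus represents an element of $\Hom^1(G,G)=0$. So $[\partial,d]=[d,h]$, where
$h$ is a module endomorphism of each term of $Q$. Then $\nabla=\partial+h$
preserves the $I$-grading, commutes with $d$ and $y$, and satisfies
$[\nabla,x]=-x$. It also preserves the finite-dimensional subspaces annihilated
by the powers of the ideal $(x,y)$, and these exhaust $Q$. Hence $Q$ is the
direct sum of the generalized eigenspaces of $\nabla$. Giving the weight
$\lfloor\operatorname{Re}\lambda\rfloor$ to the one with eigenvalue $\lambda$
makes $Q$ a complex of weighted modules.
\end{proof}

\begin{lemma}\label{lem:normalize}
After renumbering, the objects $G_i$ of Lemma \ref{lem:perturb} have lifts
$E_i\in\Dw$ such that, for all $i$ and $j$,
$$
 \Hom^1(E_i,E_{i-1})\ne0
 \qquad\text{and}\qquad
 \Hom^*(E_i\sh m,E_j)=0\quad\text{for }m<0.
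$$
\end{lemma}

\begin{proof}
Choose any lifts $E_i$. By \eqref{eq:serre}, the space
$\bigoplus_{i,j}\Hom^*(G_i,G_j)$ has a basis consisting of the identities, of
level $0$, their duals, of level $1$, and classes
$$
 a_i\in\Hom^1(G_i,G_{i-1}),\qquad a_i^*\in\Hom^1(G_{i-1},G_i)\qquad(i\in I)
$$
of some levels $w_i$ and $1-w_i$. For $N=2$, we take a homogeneous basis
$a_0,a_1^*$ of $\Hom^1(G_0,G_1)$ and its dual basis $a_0^*,a_1$.

Consider the pairing
$$
 \chi'(E,F)=\sum_{k,m}(-1)^k\,2^m\dim\Hom^k(E\sh m,F).
$$
In terms of matrix units $e_{i,j}$, its matrix on the objects $E_i$ is
$$
 C(w)=\sum_{i\in I}\bigl(3e_{i,i}-2^{w_i}e_{i,i-1}-2^{1-w_i}e_{i-1,i}\bigr).
$$
By \eqref{eq:koszul}, its matrix on the objects $S_i$ is $C(0)$, whose rows sum
to zero. Since $K(\Dw)$ is generated by the classes of the $S_i\sh m$, we have
$C(w)=PC(0)P'$ for some matrices $P$ and $P'$. So $C(w)$ is singular.

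Conjugation by a positive diagonal matrix replaces each $w_i$ by the mean
$t=\frac1N\sum_iw_i$. The resulting circulant matrix has eigenvalues
$$
 3-2^t\zeta-2^{1-t}\zeta^{-1}=(1-2^t\zeta)(1-2^{1-t}\zeta^{-1}),
 \qquad\zeta^N=1.
$$
Hence $t$ is $0$ or $1$. Reversing the cyclic order exchanges the $a_i$ with the
$a_i^*$ and $t$ with $1-t$, so we may assume that $\sum_iw_i=0$. We can then
replace the $E_i$ by weight shifts so that every $w_i$ is zero. Now all the
basis elements have level $0$ or $1$, and the $a_i$ have level $0$.
\end{proof}

\subsection{The proof of the connectedness of $\Stab\scD$}

In a given component, take $\sigma$ as in Lemma \ref{lem:perturb}. Let $\scH$ be
its heart, and take $E_i$ as in Lemma \ref{lem:normalize}. Choose $k$ so that
the cohomology of every $E_i$ has weights in $[-k,k]$. Let $V$ be the thick
subcategory generated by $s^{-k}U$ and the objects $E_i\sh m$ with $m<0$. Then
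$V\subset sV$ and $s^{-k}U\subset V\subset s^kU$, so $V\in L$. By
Lemma \ref{lem:normalize} and the choice of $k$, each $E_i$ lies in
$sV\cap V^\perp$.

Theorem \ref{th:weighted} gives $g=bs^r$ with $b\in\Bh$ and $gV=U$. Then
$gE_i\in sU\cap U^\perp=\scT$. Lemma \ref{lem:cycle} shows that the objects
$bG_i$ all lie in $\scA[l]$ for one integer $l$. Thus $b\scH\subset\scA[l]$, and
the two hearts are equal. Hence $b\sigma$ lies in $\Stab_0\scD$, and so does
$\sigma$ by Theorem \ref{th:cover}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple connectedness}\label{sec:sc}

\begin{proposition}\label{prop:faithful}
Let $b\in\Bh$ and $l\in\bZ$. If $bS_i\cong S_i[l]$ in $\scD$ for all $i\in I$,
then $b=1$ and $l=0$.
\end{proposition}

\begin{proof}
In $\Dw$, the object $bS_i$ has one-dimensional cohomology, so
$bS_i\cong S_i\sh{m_i}[l]$ for some $m_i\in\bZ$. Then
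$$
 \Hom^1(S_i\sh{m_i},S_{i-1}\sh{m_{i-1}})\cong\Hom^1(S_i,S_{i-1})\ne0,
$$
and \eqref{eq:koszul} gives $m_{i-1}\le m_i$. So the $m_i$ have a common value
$m$, and $bU=s^mU$. Theorem \ref{th:weighted} gives $b=1$, and hence $l=0$.
\end{proof}

To finish the proof of Theorem \ref{th:main}, recall from
Corollary \ref{cor:C} and \S\ref{sec:D} that $\Stab\scK=\Stab_0\scK$ for
$\scK=\scC$ and $\scD$. By Theorem \ref{th:cover}, the fundamental group of
$\Stab\scD$ is the subgroup of $\Bh\times\bZ$ that acts trivially on it. An
element of this subgroup fixes a stability condition with heart $\scA$ and
pairwise distinct central charges $Z(S_i)$. It therefore fixes each $S_i$, and
is trivial by Proposition \ref{prop:faithful}. Likewise, the fundamental group
of $\Stab\scC$ is a subgroup of $B$ fixing the standard heart, and is trivial by
Proposition \ref{prop:finite}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
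\end{document}
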